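\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\fU}{\mathfrak U}
\newcommand{\HS}{\mathrm{HS}}
\numberwithin{equation}{section}

\title{Free subordination and a phase transition for the whole eigenbasis of several deformed random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Several independent unitarily invariant matrices with arbitrary spectra are deformed additively, multiplicatively or polynomially, and are then conjugated by one unknown unitary matrix $U$. We prove that eigenvectors of outliers can carry information on $U$ if and only if $\sum_i(1-1/\chi_i)>1$, where $\chi_i$ is the squared $L^2$ norm of the eigenvector overlap function of the $i$th model. For deformed G.U.E. and sample covariance matrices, the subordination functions provide the optimal spectral estimator, and we determine its limiting overlap with $U$.
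\end{abstract}

\section{Introduction}

A basic question about deformed random matrices is what their eigenvectors retain of the perturbation. After the discovery by J.~Baik, G.~Ben Arous and S.~P\'ech\'e \cite{BBP} of a phase transition for the largest eigenvalue, it was shown in \cite{Paul,BGN} that the eigenvector of an outlier has a macroscopic projection onto the corresponding eigenvector of a finite rank perturbation.

M.~Capitaine \cite{C} treated full rank deformations of Wigner and sample covariance matrices. She expressed this projection through the subordination function of the free convolution, and conjectured that the same formulas govern other models. This was confirmed for unitarily invariant sums and products in \cite{BBCF}, and polynomial models were studied in \cite{BBC}.

These results concern finitely many eigenvectors. In the bulk, the squared inner product between an eigenvector of the perturbation with eigenvalue $x$ and an eigenvector of the deformed matrix with eigenvalue $y$ is on average $o(x,y)/N$. The overlap function $o$ is again given by subordination, see \cite{Bi98,LP,FNS}. With a single matrix, the change of basis as a whole cannot be estimated, if only because the phases of the eigenvectors are invisible.

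We show that the situation changes when several deformed matrices share a coordinate system. One knows $A_1,\dots,A_m$ and observes $UM_1U^*,\dots,UM_mU^*$, where $M_i$ is a noisy version of $A_i$. For instance, the $A_i$ may be the covariance matrices of $m$ populations, sampled in unknown coordinates. The number $m$ is fixed and the noise has the same order as the signal. We find a sharp threshold above which the whole matrix $U$, a parameter of dimension $N^2$, behaves as a single spike of an operator on $M_N(\C)$. The threshold depends only on the overlap functions and needs no regularity assumption on the spectra. For deformed G.U.E. matrices with subordination functions $F_i$, the best spectral estimator is the minimizer of
\begin{equation}\label{LS}
\sum_{i=1}^m\sigma_i^{-2}\,\big\|F_i(UM_iU^*)\,Z-ZA_i\big\|_2^2\qquad\text{subject to }\|Z\|_2=1 .
\end{equation}
Optimality is proved within the class of spectral methods defined in Section 2. Against arbitrary estimators, we prove that the threshold is sharp for deformed G.U.E. matrices in the limit $m\to\infty$; we do not settle this for fixed $m$.

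The problem is a noisy form of unitary tensor isomorphism, whose average case is studied in \cite{CEMQ}. The criterion $\|MZ-ZA\|_2$, without subordination function, is classical in graph matching \cite{FMWX}. Our threshold is a free analogue of the Kesten--Stigum bound \cite{KS} and of U.~Haagerup's threshold for the functions $r^{|g|}$ on free groups \cite{Ha}. Our operator is modelled on the Bethe Hessian of a sparse graph \cite{SKZ}. The informative zero eigenvalue of that matrix at the Nishimori temperature was pointed out in \cite{DCT}; see \cite{DM} for recent rigorous results on block models. The first inequality of Lemma \ref{local} adapts the Cauchy--Schwarz argument used to compute norms of free operators \cite{AO,Le}.

The same random matrices act here on the left and on the right of $M_N(\C)$. This is not covered by the strong convergence theorem for the conjugation action \cite{BC}, and it is close to a conjecture formulated in \cite{HJK}. We prove the statement that we need by combining the polynomial method of \cite{CGTH,CGH,MS} with a noise stability argument.

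Section 2 describes the models and Section 3 their overlap functions. The results are stated in Section 4. Section 5 reduces the two theorems, by computations in a free product, to a bound on the number of outliers, which is proved in Section 6. Section 7 contains the arguments that depend on the model, and the Appendix states the classical tools.

\section{Models and Notations}

Let $Y_1,\dots,Y_d$ be $N\times N$ Hermitian random matrices, with $d$ fixed. Limits of random quantities are in probability, as $N\to\infty$.

\medskip\noindent{\bf Assumption A.} The $Y_j$ are independent and the law of each one is invariant under unitary conjugation. The spectral measure of $Y_j$ converges weakly to a deterministic compactly supported measure. The largest distance from an eigenvalue of $Y_j$ to the support of this measure tends to zero.

\medskip
Split the $Y_j$ into $m\ge2$ disjoint groups. Let $A_i$ and $M_i$ be fixed self-adjoint polynomials in the matrices of the $i$th group. We have two main examples, in which $A_i$ is independent of the noise and has limiting spectral measure $\nu_i$.
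\begin{itemize}
\item {\bf Deformed G.U.E. matrices.} $M_i=A_i+X_i$, where $X_i$ has density proportional to $\exp(-N\Tr X^2/2\sigma_i^2)$.
\item {\bf Sample covariance matrices.} $M_i=p_i^{-1}A_i^{1/2}B_iB_i^*A_i^{1/2}$, where $B_i$ is an $N\times p_i$ standard complex Gaussian matrix, $N/p_i\to c_i\in(0,1)$ and $\supp\nu_i\subset(0,\infty)$.
\end{itemize}
The framework also contains sums and products with any invariant noise satisfying Assumption A, and the case where $A_i$ and $M_i$ are two noisy versions of an unobserved matrix. The data are
\[
A_1,\dots,A_m\qquad\text{and}\qquad UM_1U^*,\dots,UM_mU^*,
\]
where $U$ is an unknown unitary matrix. We use the following notations.
\begin{itemize}
\item[-] $M_N(\C)$ carries the inner product $\langle Z,Z'\rangle=N^{-1}\Tr(Z'^*Z)$ and its norm $\|\cdot\|_2$, so that $\|U\|_2=1$. The operator norm is $\|\cdot\|$ and the unnormalized Hilbert--Schmidt norm is $\|\cdot\|_{\HS}$.
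\item[-] By \cite{V}, the $Y_j$ converge in distribution to free variables generating a tracial von Neumann algebra $(\cM,\tau)$. We have $\cM=\cM_1*\dots*\cM_m$, with one factor for each group. The unit of $\cM$, as a vector of $L^2(\cM)$, is $\Omega$.
\item[-] The limits of $A_i,M_i$ are $a_i,b_i\in\cM_i$. Their laws are $\nu_i,\mu_i$.
\item[-] $R$ is a constant that bounds all $\|a_i\|,\|b_i\|$ and, with probability tending to one, all $\|A_i\|,\|M_i\|$. We work on this event.
\item[-] $\fU$ is the universal unital $C^*$-algebra generated by self-adjoint elements $x_1,\dots,x_m$, $y_1,\dots,y_m$ of norm at most $R$, such that $x_iy_j=y_jx_i$ for all $i,j$. It contains all polynomials in these elements and is closed under continuous functional calculus.
\end{itemize}
Each $T\in\fU$ defines three operators, according to the following table.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
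operator & space & action of $y_i$ & action of $x_i$\\ \hline
$T_N$ & $M_N(\C)$ & $Z\mapsto UM_iU^*Z$ & $Z\mapsto ZA_i$\\ \hline
$T_\infty$ & $L^2(\cM)$ & $\xi\mapsto b_i\xi$ & $\xi\mapsto\xi a_i$\\ \hline
$T_\otimes$ & $L^2(\cM)\otimes L^2(\cM)$ & $\xi\otimes\eta\mapsto b_i\xi\otimes\eta$ & $\xi\otimes\eta\mapsto\xi\otimes\eta a_i$\\ \hline
\end{tabular}
\end{center}
The $N^2\times N^2$ matrix $T_N$ is a function of the data. Put
\[
\varphi(T)=\langle T_\infty\Omega,\Omega\rangle,\qquad
\varphi_\otimes(T)=\langle T_\otimes(\Omega\otimes\Omega),\Omega\otimes\Omega\rangle .
\]
The isometry $Z\mapsto U^*Z$ reduces the study of the pair $(T_N,U)$ to the case $U=I$. Hence, first for polynomials and then by density,
\begin{equation}\label{weak}
\langle T_NU,U\rangle\to\varphi(T),\qquad N^{-2}\Tr T_N\to\varphi_\otimes(T).
\end{equation}

A {\bf spectral method} chooses a self-adjoint $T\in\fU$ and returns a unit eigenvector $\widehat U$ of $T_N$ whose eigenvalue stays away from the support of the limiting spectral distribution of $T_N$. Define
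\begin{equation}\label{deftheta}
\vartheta=\sup\{\varphi(P):\ P\in\fU,\ 0\le P\le1,\ \varphi_\otimes(P)=0\}.
\end{equation}
Applying (\ref{weak}) to $f(T)$, for a cutoff $f$ vanishing on that support, shows that every spectral method satisfies $|\langle\widehat U,U\rangle|^2\le\vartheta+o(1)$.

\section{Free convolution and overlap functions}

\subsection{The overlap measure}
Following the terminology of \cite{FNS}, the overlap measure $\pi_i$ is the probability measure on $\supp\nu_i\times\supp\mu_i$ defined by
\[
\int f(x)g(y)\,d\pi_i(x,y)=\tau\big(f(a_i)g(b_i)\big).
\]
It is the joint spectral measure of $(x_i,y_i)$ in the state $\varphi$, and its marginals are $\nu_i$ and $\mu_i$. If it has a density $o_i$ with respect to $\nu_i\otimes\mu_i$, set
\[
\chi_i=\iint o_i^2\,d\nu_i\,d\mu_i\in[1,\infty].
\]
Otherwise set $\chi_i=\infty$. In both cases,
\begin{equation}\label{dual}
\chi_i^{1/2}=\sup\Big\{\int\psi\,d\pi_i:\ \psi\text{ real and continuous},\ \iint\psi^2d\nu_i\,d\mu_i\le1\Big\}.
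\end{equation}
{\bf We assume that no $\pi_i$ is a product measure}, that is, $\chi_i>1$. In the two examples this means that $\nu_i$ is not a point mass. The parameter of the phase transition is
\begin{equation}\label{kappa}
\kappa=\sum_{i=1}^m\Big(1-\frac1{\chi_i}\Big).
\end{equation}

\subsection{Subordination}
We call the $i$th model {\bf regular} if $o_i$ exists and there is a continuous function $h_i\ge0$ on $\supp\nu_i\times\supp\mu_i$ such that $h_io_i=1$ almost everywhere for $\nu_i\otimes\mu_i$. The function $h_i$ may vanish. Continuous functions on this product are extended continuously to $[-R,R]^2$, in any way.

Write $g_\mu(z)=\int(z-t)^{-1}d\mu(t)$. The following formulas are known in substance \cite{Bi98,LP,FNS}. We check them in Section 7.

\begin{proposition}\label{kernels}
The two examples are regular. For a deformed G.U.E. matrix,
\[
h_i(x,y)=\frac{|F_i(y)-x|^2}{\sigma_i^2},\qquad F_i(z)=z-\sigma_i^2g_{\mu_i}(z).
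\]
For a sample covariance matrix,
\[
h_i(x,y)=\frac{y\,|1-xG_i(y)|^2}{c_i\,x},\qquad G_i(z)=\frac{1-c_i}{z}+c_i\,g_{\mu_i}(z).
\]
Values at real points are limits from the upper half-plane.
\end{proposition}

Here $F_i$ is the additive subordination function and $z\mapsto G_i(1/z)$ is the multiplicative one.

\section{Main results}

The first theorem locates the transition for all the models of Section 2.

\begin{theorem}\label{threshold}
\begin{itemize}
\item[(i)] If $\kappa\le1$, then $\vartheta=0$. Thus the output of every spectral method is asymptotically orthogonal to $U$.
\item[(ii)] If $\kappa>1$, then $\vartheta>0$. More precisely, there are real continuous functions $k_i$ such that, for $T=\sum_ik_i(x_i,y_i)$, the smallest eigenvalue of $T_N$ is asymptotically simple and separated from the rest of the spectrum, and its unit eigenvector satisfies $\lim|\langle\widehat U,U\rangle|^2>0$.
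\end{itemize}
\end{theorem}

For $m=2$, the condition $\kappa>1$ reads $(\chi_1-1)(\chi_2-1)>1$. The second theorem identifies the optimal method. For regular models, let
\begin{equation}\label{defH}
\cH=\sum_{i=1}^mh_i(x_i,y_i)-(m-1),
\end{equation}
and let $\gamma$ be the law of $\cH$ under $\varphi_\otimes$, which is the limiting spectral distribution of $\cH_N$.

\begin{theorem}\label{optimal}
Assume that the $m$ models are regular and that $\kappa>1$. There is $c>0$ with $\supp\gamma\subset[c,\infty)$ such that the following holds.
\begin{itemize}
\item[(i)] The smallest eigenvalue of $\cH_N$ tends to $0$. With probability tending to one, the other $N^2-1$ eigenvalues exceed $c/2$.
\item[(ii)] A unit eigenvector $\widehat U$ for the smallest eigenvalue satisfies
\begin{equation}\label{overlap}
|\langle\widehat U,U\rangle|^2\longrightarrow 1-\int\frac{d\gamma(t)}{t}>0 .
\end{equation}
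\item[(iii)] This limit equals $\vartheta$, so no spectral method has a larger overlap.
\end{itemize}
\end{theorem}

For deformed G.U.E. matrices, $\widehat U$ is the minimizer of (\ref{LS}), and the minimum tends to $m-1$.

\begin{remark}\rm
Formula (\ref{overlap}) has the same form as the result of \cite{C}. Consider one deformed Wigner matrix and a spike $\theta$ that generates an outlier. Then $1/(F(z)-\theta)$ is the Stieltjes transform of a probability measure, made of an atom at the outlier and of the measure $d\mu(y)/h(\theta,y)$. The overlap found in \cite{C} is the mass of the atom, namely $1-\int d\mu(y)/h(\theta,y)$.
\end{remark}

For identical models, explicit bounds show that the overlap starts linearly at the threshold.

\begin{proposition}\label{bounds}
Assume that the $m$ overlap measures coincide and have a continuous positive density $o$, and that $\lambda=(m-1)(\chi-1)>1$. Then, with integrals taken against $\nu\otimes\mu$,
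\[
\frac{m(\chi-1)^2}{\int o^3-\chi^2}\Big(1-\frac1\lambda\Big)
\le\frac{\vartheta}{1-\vartheta}\le
m\Big(\int\frac1o-1\Big)\Big(1-\frac1\lambda\Big).
\]
\end{proposition}

When $m$ is large, the threshold cannot be improved by any estimator.

\begin{proposition}\label{all}
Consider $m$ deformed G.U.E. matrices, where the $A_i$ have deterministic spectra with a common limit $\nu$, and $\sigma_i^2=m\Var(\nu)/\theta$. Fix $\nu$ and $\theta>0$.
\begin{itemize}
\item[(i)] As $m\to\infty$, we have $\kappa\to\theta$ and $\vartheta\to\max(0,1-1/\theta)$.
\item[(ii)] Let $\theta<1$, and let $U$ be Haar distributed and independent of the $Y_j$. Every measurable function $\widehat U$ of the data with $\|\widehat U\|_2=1$ satisfies
\[
\limsup_{N\to\infty}\E|\langle\widehat U,U\rangle|^2\le\frac{C_\nu}{\sqrt{m(1-\theta)}} .
\]
\end{itemize}
\end{proposition}

\noindent{\bf Example.} Take $m$ deformed G.U.E. matrices with the same $\sigma$ and with $\nu=\frac12(\delta_1+\delta_{-1})$. Put $u=\Re F(y)$ and $q=1+|F(y)|^2$. The identity $\int o\,d\nu=1$ reads $\sigma^2q=q^2-4u^2$. Hence $o(\pm1,y)=1\pm2u/q$ and $\chi=2-\sigma^2\int q^{-1}d\mu$. Spectral recovery is therefore possible exactly when
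\[
\sigma^2\int\frac{d\mu(y)}{1+|F(y)|^2}<\frac{m-2}{m-1}.
\]
Two matrices never suffice. Three suffice for all $\sigma^2\le1/2$, a range that includes the bulk parameters of the example in \cite{C}.

\medskip
Apart from (\ref{weak}), the two theorems use randomness only through the following statement.

\begin{proposition}\label{count}
Let $T\in\fU$ be self-adjoint and let $c\in\R$. Assume that
\begin{equation}\label{hyp}
T_\otimes\ge c\qquad\text{and}\qquad\langle T_\infty\xi,\xi\rangle\ge c\|\xi\|^2\ \text{ for all }\xi\perp\Omega .
\end{equation}
For every $\epsilon>0$, with probability tending to one, $T_N$ has at most one eigenvalue below $c-\epsilon$, counted with multiplicity.
\end{proposition}

\section{Reduction of Theorems \ref{threshold} and \ref{optimal} to Proposition \ref{count}}

We shall use Proposition \ref{count} in the following form.

\begin{lemma}\label{transfer}
Assume (\ref{hyp}) and that $T_\infty$ has spectrum below $c$. This part of the spectrum is one simple eigenvalue $\rho$, whose unit eigenvector $\psi$ is not orthogonal to $\Omega$. The smallest eigenvalue of $T_N$ tends to $\rho$, and its unit eigenvector satisfies $|\langle\widehat U,U\rangle|^2\to|\langle\psi,\Omega\rangle|^2$. Moreover $|\langle\psi,\Omega\rangle|^2\le\vartheta$.
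\end{lemma}

\begin{proof}
By (\ref{hyp}), the spectral subspace of $T_\infty$ for $(-\infty,c)$ meets $\Omega^\perp$ trivially. This gives the first claim. By (\ref{weak}), the spectral measure of $T_N$ at $U$ converges to that of $T_\infty$ at $\Omega$. Below $c$, the limit consists of an atom of mass $|\langle\psi,\Omega\rangle|^2$ at $\rho$. By Proposition \ref{count}, a single eigenvalue of $T_N$ carries this mass. For the last claim, take $P=f(T)$ in (\ref{deftheta}), where $0\le f\le1$, $f(\rho)=1$ and $f=0$ on $[c,\infty)$.
\end{proof}

A word $w=i_1\dots i_k$ in the letters $1,\dots,m$ is {\it alternating} if consecutive letters differ. With $\cK_i=L^2(\cM_i)\ominus\C\Omega$, we have
\[
L^2(\cM)=\bigoplus_{w\text{ alternating}}\cK_w,\qquad \cK_\emptyset=\C\Omega,\quad\cK_w=\cK_{i_1}\otimes\dots\otimes\cK_{i_k}.
\]
For $q\in[0,\infty)^m$, put $\kappa(q)=\sum_iq_i/(1+q_i)$. Give the letter $i$ the weight $q_i/(1+q_i)$ and decompose arbitrary words into runs of equal letters. This yields
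\begin{equation}\label{words}
\sum_{w\text{ alternating}}q_{i_1}\cdots q_{i_k}=\sum_{n\ge0}\kappa(q)^n .
\end{equation}

\subsection{Below the threshold}
\begin{proof}[Proof of Theorem \ref{threshold} (i)]
Since $m\ge2$, $\chi_i>1$ and $\kappa\le1$, all $\chi_i$ are finite. A polynomial $T$ acts as a linear combination of maps $\xi\mapsto\beta\xi\alpha$, with
\begin{equation}\label{reduced}
\beta=\beta_1\cdots\beta_k,\qquad\alpha=\alpha_l\cdots\alpha_1 .
\end{equation}
Here $\beta_r$ is a centered polynomial in $b_{i_r}$, $\alpha_r$ is a centered polynomial in $a_{j_r}$, and the words $i_1\dots i_k$ and $j_1\dots j_l$ are alternating. Terms with different pairs of words are orthogonal for $\varphi_\otimes$.

By freeness, $\tau(\beta\alpha)$ vanishes unless the two words coincide, in which case it equals $\prod_r\tau(\beta_r\alpha_r)$. Each factor is a pairing in $L^2(\nu_{i_r}\otimes\mu_{i_r})$ with $o_{i_r}-1$, whose squared norm is $\chi_{i_r}-1$. If $\kappa<1$, the Cauchy--Schwarz inequality and (\ref{words}) give
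\[
|\varphi(T)|^2\le(1-\kappa)^{-1}\varphi_\otimes(T^*T).
\]
This extends to $\fU$. Since $P^2\le P$ in (\ref{deftheta}), we get $\vartheta=0$.

Let now $\kappa=1$ and $0<t<1$. Replace $\cM_i$ by $\cM_i\oplus L^\infty(\nu_i\otimes\mu_i)$, with weights $t$ and $1-t$, and extend $a_i,b_i$ by the two coordinate functions. The state $\varphi_\otimes$ is unchanged, while $o_i-1$ is multiplied by $t$. The previous argument, which only used freeness, shows that the new state $\varphi_t$ vanishes on every $P$ in (\ref{deftheta}). As $t\to1$, $\varphi_t\to\varphi$ on polynomials, hence on $\fU$. So $\varphi(P)=0$.
\end{proof}

\subsection{Two operator inequalities}
Fix one model and drop its index from $a,b,\nu,\mu$. On $L^2(\cM_i)\otimes L^2(\cM_i)$, let $y$ act by left multiplication by $b$ on the first factor, and $x$ by right multiplication by $a$ on the second. Let $e$ and $e'$ be the projections onto $\Omega\otimes L^2(\cM_i)$ and $L^2(\cM_i)\otimes\Omega$.

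\begin{lemma}\label{local}
Let $h\ge0$ be continuous. Assume that $o=1/h$ is the density, with respect to $\nu\otimes\mu$, of a probability measure with marginals $\nu$ and $\mu$. Then:
\begin{itemize}
\item[(1)] $h(x,y)\ge e$ and $h(x,y)\ge e'$;
\item[(2)] if $0<\chi'<\iint o^2d\nu\,d\mu$, then for all small $\epsilon>0$,
\[
h(x,y)+\epsilon\ge(1+\epsilon\chi')\,\frac{e+e'}2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $k=1/(h+\epsilon)$. We have $\int k(x,y)d\mu(y)\le1$ for almost every $x$, and so on $\supp\nu$ by continuity. Thus $eke\le e$, that is, $\|k^{1/2}e\|\le1$. Taking adjoints gives $k^{1/2}ek^{1/2}\le1$, or $e\le h+\epsilon$. Letting $\epsilon\to0$ and using symmetry proves (1).

For (2), split the first factor into $L^2(\mu)$ and its orthogonal complement, and the second into $L^2(\nu)$ and its orthogonal complement. The four resulting blocks reduce $h$, $e$ and $e'$. On three of them $e$ or $e'$ vanishes, and (2) follows from (1) as soon as $\epsilon\chi'\le1$.

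On $L^2(\mu)\otimes L^2(\nu)$, we have $e+e'=JJ^*$, where $J(u,v)=u(y)+v(x)$. It suffices to prove
\begin{equation}\label{JkJ}
\int k\,|u+v|^2\le2(1-\epsilon\chi')\qquad\text{when }\|u\|^2+\|v\|^2=1,
\end{equation}
with integrals taken against $\nu\otimes\mu$. Indeed, this gives $JJ^*\le2(1-\epsilon\chi')(h+\epsilon)$ as above.

Choose $L$ such that $w=\min(o,L)^2$ has integral larger than $\chi'$. Then
\[
k=o-\frac{\epsilon o^2}{1+\epsilon o}\le o-\frac{\epsilon w}{1+\epsilon L}.
\]
Let $\delta^2=\int|u-v|^2\le2$. The marginal conditions and $o\ge1/\|h\|_\infty$ give
\[
\int o\,|u+v|^2=2-\int o\,|u-v|^2\le2-\delta^2/\|h\|_\infty .
\]
The functions $u+v$ and $u-v$ have the same variance, which is at most $\delta^2$. Also $\int|u+v|^2=2-\delta^2$. So the squared modulus of the mean of $u+v$ lies between $2-2\delta^2$ and $2$, and
\[
\int w\,|u+v|^2\ge(2-2\delta^2)\int w-2\sqrt2L^2\delta\ge2\int w-6L^2\delta .
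\]
Combining these bounds and maximizing over $\delta$, we obtain
\[
\int k\,|u+v|^2\le2-\frac{2\epsilon}{1+\epsilon L}\int w+9\epsilon^2L^4\|h\|_\infty .
\]
This implies (\ref{JkJ}) for small $\epsilon$.
\end{proof}

\begin{lemma}\label{gap}
Let $k_1,\dots,k_m$ satisfy the assumptions on $h$ in Lemma \ref{local}, for the respective marginals $\nu_i,\mu_i$. Then $T=\sum_ik_i(x_i,y_i)-(m-1)$ satisfies (\ref{hyp}) with $c=0$. If the models are regular and $\kappa>1$, then $\cH$ satisfies (\ref{hyp}) with some $c>0$.
\end{lemma}

\begin{proof}
Let $e_i$ project $L^2(\cM)$ onto the sum of the $\cK_w$ such that $w$ does not begin with $i$. Define $e_i'$ in the same way with the last letter. If $p$ is the projection onto $\C\Omega$, then
\begin{equation}\label{sume}
\sum_ie_i=\sum_ie_i'=(m-1)+p .
\end{equation}
As an $\cM_i$-bimodule,
\begin{equation}\label{bimod}
L^2(\cM)=L^2(\cM_i)\oplus\big(L^2(\cM_i)\otimes\mathcal E_i\otimes L^2(\cM_i)\big),
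\end{equation}
where $\mathcal E_i$ is the sum of the $\cK_w$ over nonempty $w$ that neither begin nor end with $i$. On the second summand, $e_i$ and $e_i'$ act as $e$ and $e'$. On the first, both equal $p$, and $k_i(x_i,y_i)\ge0$. Hence the inequalities of Lemma \ref{local} hold, with $e_i$ and $e_i'$, as inequalities of quadratic forms on $\Omega^\perp$. They also hold on all of $L^2(\cM)\otimes L^2(\cM)$, with $e_i\otimes1$ and $1\otimes e_i'$.

Summing (1) and using (\ref{sume}) proves the first claim. For the second, choose $\chi_i'<\chi_i$ with $\sum_i1/\chi_i'<m-1$. Apply (2) with $\epsilon=\delta/\chi_i'$, for a small $\delta>0$, and sum. This gives (\ref{hyp}) with $c=\delta(m-1-\sum_i1/\chi_i')$.
\end{proof}

\subsection{Above the threshold}
\begin{lemma}\label{negative}
Let $z_i>-1$ be continuous on $\supp\nu_i\times\supp\mu_i$, with $\int z_i\,d\nu_i=0$ and $\int z_i\,d\mu_i=0$ identically. Put $p_i=\int z_i\,d\pi_i$ and $q_i=\iint z_i^2d\nu_i\,d\mu_i$. Assume that $p_i\ge0$ and $\kappa(q)<1<\kappa(p)$. Let
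\[
T=\sum_i\big(1+z_i(x_i,y_i)\big)^{-1}-(m-1).
\]
Then $T_\infty$ has a negative eigenvalue, whose unit eigenvector $\psi$ satisfies
\begin{equation}\label{lower}
\frac1{|\langle\psi,\Omega\rangle|^2}\le1+\sum_{w\ne\emptyset\text{ alternating}}q_{i_1}\cdots q_{i_{k-1}}\frac{\Var_{\pi_{i_k}}(z_{i_k})}{(1+p_{i_k})^2}<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Write $z_i$ also for the operator $z_i(x_i,y_i)_\infty$. We have $z_i\Omega=p_i\Omega+\zeta_i$, where $\zeta_i\in\cK_i$ and $\|\zeta_i\|^2=\Var_{\pi_i}(z_i)$. If $\zeta\in\cK_w\subset\mathcal E_i$, then (\ref{bimod}) and the centering of $z_i$ show that $z_i\zeta\in\cK_{iwi}$ and $\|z_i\zeta\|^2=q_i\|\zeta\|^2$. Define
\[
\eta_i=\sum_{\substack{w=i_1\dots i_k\text{ alternating}\\ i_1=i}}\frac{z_{i_1}\cdots z_{i_{k-1}}\zeta_{i_k}}{1+p_{i_k}},\qquad\xi=\Omega+\sum_i\eta_i .
\]
The terms lie in the spaces of distinct palindromes, so they are orthogonal. Thus $\|\xi\|^2$ is the middle expression in (\ref{lower}), which is finite by (\ref{words}). By construction,
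\[
\xi=(1+z_i)\Big(\frac{\Omega}{1+p_i}+\sum_{j\ne i}\eta_j\Big)\qquad\text{for each }i .
\]
Apply $(1+z_i)^{-1}$ and sum over $i$. We get $T_\infty\xi=-r\Omega$, where $r=\kappa(p)-1>0$. In particular $\langle T_\infty\xi,\xi\rangle=-r$.

By Lemmas \ref{gap} and \ref{transfer}, the negative spectrum of $T_\infty$ is one simple eigenvalue $\rho$. Therefore $r\le|\rho|\,|\langle\xi,\psi\rangle|^2$. Also $\rho\langle\xi,\psi\rangle=-r\langle\Omega,\psi\rangle$. It follows that $|\langle\Omega,\psi\rangle|\ge1/|\langle\xi,\psi\rangle|\ge1/\|\xi\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold} (ii)]
Fix $i$. Take finite partitions of unity $(f_r)$ on $\supp\nu_i$ and $(g_s)$ on $\supp\mu_i$, made of nonzero continuous functions with supports of small diameter. Put
\[
c_{rs}=\frac{\pi_i(f_rg_s)}{\nu_i(f_r)\mu_i(g_s)},\qquad\tilde o_i(x,y)=\sum_{r,s}c_{rs}f_r(x)g_s(y).
\]
The function $\tilde o_i$ is continuous and nonnegative, and integrates to one in each variable. Define $s_i\ge0$ by
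\[
1+s_i=\int\tilde o_i\,d\pi_i=\sum_{r,s}c_{rs}^2\,\nu_i(f_r)\mu_i(g_s).
\]
Jensen's inequality gives $\iint\tilde o_i^2\,d\nu_i\,d\mu_i\le1+s_i$.

Let $\psi$ be real and continuous, and let $\psi_{rs}$ be one of its values on the support of $f_rg_s$. By the Cauchy--Schwarz inequality,
\[
\Big(\sum_{r,s}\psi_{rs}\,\pi_i(f_rg_s)\Big)^2\le(1+s_i)\sum_{r,s}\psi_{rs}^2\,\nu_i(f_r)\mu_i(g_s).
\]
By (\ref{dual}), $\liminf(1+s_i)\ge\chi_i$ as the diameters tend to zero. We can thus arrange that $\kappa(s)>1$, where $s=(s_1,\dots,s_m)$.

Let $u_0\in(0,1)$ solve $\kappa(u_0s)=1$. Choose $u\in(u_0,\sqrt{u_0})$ and set $z_i=u(\tilde o_i-1)>-1$. Then $p_i=us_i$ and $q_i\le u^2s_i$, so $\kappa(q)<1<\kappa(p)$. Lemmas \ref{negative}, \ref{gap} and \ref{transfer}, with Proposition \ref{count}, complete the proof.
\end{proof}

\subsection{The optimal operator}
The next identity says that $\cH$ is the density of $\varphi_\otimes$ with respect to $\varphi$. It is the version for several matrices of the relation $h_i\,d\pi_i=d\nu_i\,d\mu_i$.

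\begin{lemma}\label{identity}
For regular models, $\varphi(\cH T)=\varphi(T\cH)=\varphi_\otimes(T)$ for every $T\in\fU$.
\end{lemma}

\begin{proof}
Let $\eta=\cH_\infty\Omega=\sum_ih_i\Omega-(m-1)\Omega$, and note that $h_i\Omega\in L^2(\cM_i)$. By density and by taking adjoints, it suffices to prove
\begin{equation}\label{ward}
\langle\beta\alpha,\eta\rangle=\tau(\beta)\tau(\alpha)
\end{equation}
for $\beta,\alpha$ as in (\ref{reduced}).

Suppose first that $\beta\in\C[b_i]$ and $\alpha\in\C[a_i]$ for the same $i$. Then
\[
\langle\beta\alpha,h_i\Omega\rangle=\int\beta(y)\alpha(x)h_i(x,y)\,d\pi_i=\tau(\beta)\tau(\alpha).
\]
In particular $\langle\Omega,h_j\Omega\rangle=1$ for all $j$. Hence $\langle\beta\alpha,h_j\Omega\rangle=\tau(\beta\alpha)$ for $j\ne i$, and summing gives (\ref{ward}).

In all other cases $k+l\ge2$ and the right side of (\ref{ward}) is zero. If $k=0$, $l=0$ or $i_k\ne j_l$, then $\beta\alpha$ is an alternating product of at least two centered elements, so it is orthogonal to $\eta$. Otherwise $k+l\ge3$, and $\beta\alpha$ is the sum of such a product and of
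\[
\tau(\beta_k\alpha_l)\,\beta_1\cdots\beta_{k-1}\alpha_{l-1}\cdots\alpha_1 .
\]
This last term is orthogonal to $\eta$ by induction, since $(k-1,l-1)\ne(0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Take $c>0$ from Lemma \ref{gap}, so that $\supp\gamma\subset[c,\infty)$. Let $\gamma'$ be the law of $\cH$ under $\varphi$. Lemma \ref{identity} gives $t\,d\gamma'(t)=d\gamma(t)$. Thus
\[
\gamma'=\vartheta_0\delta_0+t^{-1}\gamma,\qquad\vartheta_0=1-\int t^{-1}d\gamma(t).
\]
Let $g(t)=1/\max(t,c)$. The vector $\Omega_0=\Omega-g(\cH_\infty)\cH_\infty\Omega$ has squared norm $\vartheta_0$. For $P$ as in (\ref{deftheta}), Lemma \ref{identity} gives $\varphi(Pg(\cH)\cH)=\varphi_\otimes(Pg(\cH))=0$. Hence
\[
\varphi(P)=\langle\Omega_0,P_\infty\Omega\rangle\le\sqrt{\vartheta_0\,\varphi(P)} .
\]
So $\vartheta\le\vartheta_0$. By Theorem \ref{threshold}, $\vartheta>0$, and therefore $0$ is an eigenvalue of $\cH_\infty$. Lemma \ref{transfer} and Proposition \ref{count} now give (i), (ii) and $\vartheta_0\le\vartheta$.
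\end{proof}

\begin{proof}[Proof of Proposition \ref{bounds}]
Put $s=\chi-1$ and $v=\int o^3-\chi^2$. Apply Lemma \ref{negative} to $z_i=u(o-1)$, with $1/\lambda<u<1/\sqrt\lambda$. Together with Lemma \ref{transfer}, it gives
\[
\frac1\vartheta\le1+\frac{mu^2v}{(1+us)^2(1-u^2\lambda)} .
\]
As $u\to1/\lambda$, the right side tends to $1+v/(ms^2(1-1/\lambda))$. This is the lower bound.

For the upper bound, take $u=1/\lambda$ and let the $z_i$ act on $L^2(\cM)\otimes L^2(\cM)$. Let $\xi=\sum_wz_{i_1}\cdots z_{i_k}(\Omega\otimes\Omega)$, summed over all alternating words, and let $\xi_i$ be the sum over those that do not begin with $i$. The terms are orthogonal, and
\[
\xi=(1+z_i)\xi_i,\qquad\|\xi_i\|^2=\frac1{1-u},\qquad\sum_i\|\xi_i\|^2=(m-1)\|\xi\|^2+1 .
\]
The joint spectral measure of $(x_i,y_i)$ at $\xi_i$ is $\|\xi_i\|^2\,\nu\otimes\mu$. Moreover $\int(1+z_i)^2/o=1+(1-u)^2(\int o^{-1}-1)$. It follows that
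\[
\langle\cH_\otimes\xi,\xi\rangle=1+m(1-u)\Big(\int o^{-1}-1\Big).
\]
Finally, $1=|\langle\xi,\Omega\otimes\Omega\rangle|^2\le\langle\cH_\otimes\xi,\xi\rangle\int t^{-1}d\gamma$, and the last integral is $1-\vartheta$.
\end{proof}

\section{Proof of Proposition \ref{count}}

\subsection{Restriction to polynomials in random projections}
We may take $U=I$. Approximate $T$ by a self-adjoint polynomial, and express it in terms of left and right multiplications by the $Y_j$. Then replace each $Y_j$ by a step function of $Y_j$. We choose this function close to the identity near the limiting support, and constant on each interval of a finite partition of $\R$. The intervals are chosen to have positive limiting mass and endpoints of zero limiting mass.

By Assumption A, these operations change $T_\infty$, $T_\otimes$ and, with probability tending to one, $T_N$ by arbitrarily little in norm. After an affine change of $T$, it is enough to prove the following: {\it if (\ref{hyp}) holds with $c=4$, then with probability tending to one $T_N$ has at most one eigenvalue in $(-\infty,0]$.} We now have
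\[
T_N(Z)=\sum_kc_k\,w_kZw_k' ,
\]
a fixed finite sum in which $w_k,w_k'$ are monomials in the projections $P_{j\alpha}=V_j\Pi_{j\alpha}V_j^*$. The $V_j$ are independent Haar unitaries. For each $j$, the $\Pi_{j\alpha}$ are diagonal projections with sum $I$; this relation lets us take all monomials nonempty. The operator is self-adjoint, with norm at most $B=\sum|c_k|$, in every dimension and for all ranks.

The vector $\mathbf t_N=(N^{-1}\Tr\Pi_{j\alpha})$ belongs to a product of simplices $\Delta$ and converges to a point $\mathbf t_\infty$ with positive coordinates. By conditioning on the spectra, we may assume that $\mathbf t_N$ is a deterministic sequence with this limit.

For $\mathbf t\in\Delta$, let $T_\otimes^{\mathbf t}$ be the operator $T_\otimes$ built from free families of projections with traces $\mathbf t$, and let $\gamma_{\mathbf t}$ be its law. We claim that
\begin{equation}\label{cont}
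\supp\gamma_{\mathbf t_N}\subset[3,\infty)\qquad\text{for large }N .
\end{equation}
Indeed, the $j$th family is represented by coordinate projections, with distinguished vector $(\sqrt{t_{j\alpha}})_\alpha$. For $\mathbf t$ near $\mathbf t_\infty$, a rotation close to the identity carries this vector to the one for $\mathbf t_\infty$. After conjugating by these rotations, all the free products act on the same Hilbert space, and $T_\otimes^{\mathbf t}\to T_\otimes^{\mathbf t_\infty}$ in norm. This proves (\ref{cont}).

\subsection{The expected number of outliers is bounded}
\begin{lemma}\label{bounded}
The number $r_N$ of eigenvalues of $T_N$ in $(-\infty,1]$ satisfies $\sup_N\E r_N<\infty$.
\end{lemma}

\begin{proof}
We use the polynomial method, treating the ranks as additional variables. Let $f$ be a real polynomial of degree $q\ge1$, bounded by $1$ on $[-B,B]$. In dimension $n$ and with ranks $n\mathbf t$, put $\Psi(n,\mathbf t)=n^{-2}\E\Tr f(T_n)$, so that $|\Psi|\le1$. This is a linear combination of terms $n^{-2}\E[\Tr w\Tr w']$. The total length $k$ of $w,w'$ is at most $L=Cq$, for a fixed integer $C\ge2$.

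For $n>L$, formula (\ref{Wg}) writes $\E[\Tr w\Tr w']$ as a sum of terms
\[
n^{\#(\omega\sigma)+\#\rho}\ \prod_j\mathrm{Wg}(\sigma_j\rho_j^{-1},n)\times(\text{a monomial in }\mathbf t\text{ of degree at most }L).
\]
Here $\#$ counts cycles, and $\omega\in S_k$ is the permutation whose two cycles describe the two traces. The permutations $\sigma=\prod\sigma_j$ and $\rho=\prod\rho_j$ preserve the set of positions of each $V_j$.

Recall that $(-1)^{\#\sigma}=(-1)^k\operatorname{sgn}\sigma$. Under $n\mapsto-n$, the power of $n$ is thus multiplied by $(-1)^k\operatorname{sgn}(\sigma\rho)$, and so is the product of Weingarten functions. Each term is therefore even in $n$. Its denominator divides
\[
n^{L+2L^2}g(n^{-2}),\qquad g(x)=\prod_{l=1}^L(1-l^2x)^L .
\]
So $g(n^{-2})\Psi(n,\mathbf t)$ is an even Laurent polynomial in $n$. For rational $\mathbf t\in\Delta$, it is bounded along a sequence $n\to\infty$. Hence the coefficients of positive powers of $n$ vanish on $\Delta$. We conclude that
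\[
g(n^{-2})\Psi(n,\mathbf t)=\Phi(n^{-2},\mathbf t),
\]
where $\Phi$ is a polynomial of degree at most $2L^2$ in its first argument and at most $L$ in $\mathbf t$. Asymptotic freeness gives $\Phi(0,\mathbf t)=\int f\,d\gamma_{\mathbf t}$ for rational $\mathbf t$, and then on $\Delta$ by continuity.

Let $n_0=C_0L^4$, with $C_0$ a large integer. For $n\ge n_0$, we have $|\Phi(n^{-2},\cdot)|\le1$ on a grid of $\Delta$ of mesh $O(1/n)$. Markov's inequality on $\Delta$ then gives $|\Phi(n^{-2},\cdot)|\le2$ on all of $\Delta$.

Fix $\mathbf t$ and let $S$ be the maximum of $|\Phi(\cdot,\mathbf t)|$ on $[0,n_0^{-2}]$. By Markov's inequality, the derivative is at most $8L^4n_0^2S$ there. Every point of this interval is within $2n_0^{-3}$ of some $n^{-2}$ with $n\ge n_0$. So $S\le2+16L^4S/n_0$, and $S\le4$. Since $0\le1-g(N^{-2})\le L^4/N^2$ for $N\ge n_0$, we obtain
\begin{equation}\label{master}
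\Big|\E\Tr f(T_N)-N^2\int f\,d\gamma_{\mathbf t_N}\Big|\le C'q^{12}.
\end{equation}
For $N<n_0$ the left side is at most $2n_0^2$, so (\ref{master}) holds for all $N$.

The Chebyshev coefficients of a smooth function on $[-B,B]$ decay faster than any power. Hence the left side of (\ref{master}) is bounded in $N$ for each smooth $f$. Take $f\ge0$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and use (\ref{cont}).
\end{proof}

\subsection{The eigenvectors of the outliers are close to polynomials}
Fix a continuous $f:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Regard $K=f(T_N)$ as a function of $V=(V_1,\dots,V_d)$. Its rank is at most $r_N$. Let $\mathcal S_{N,\ell}\subset M_N(\C)$ be the span of the monomials of length at most $\ell$ in the $P_{j\alpha}$, and let $Q$ be the projection onto its orthogonal complement.

\begin{lemma}\label{poly}
For every $\delta>0$ there is $\ell$ such that $\limsup_N\Pp(\|QK\|_{\HS}>2\delta)\le\delta$.
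\end{lemma}

\begin{proof}
{\it Step 1: stability under noise.} Let $W=(W_j)$ be independent unitary Brownian motions at time $s$, independent of $V$. By polynomial approximation of $f$,
\[
\|K(WV)-K(V)\|\le\varpi\big(\max_j\|W_j-I\|\big),
\]
where $\varpi$ is bounded, does not depend on $N$, and tends to $0$ at $0$. The difference has rank at most $r_N(V)+r_N(WV)$. Each of $V$ and $WV$ is Haar distributed and independent of $W$. Therefore
\[
\E\|K(WV)-K(V)\|_{\HS}^2\le2\,\E r_N\ \E\,\varpi\big(\max_j\|W_j-I\|\big)^2 .
\]
By Lemma \ref{bounded} and Section \ref{BM}, we can fix $s>0$ so that this is at most $\delta^3$ for large $N$.

\smallskip{\it Step 2: truncation of the degree.} Write the Peter--Weyl decomposition $K=\sum K_{\boldsymbol\lambda}$ on $U(N)^d$, where $\boldsymbol\lambda=(\lambda^1,\dots,\lambda^d)$ lists highest weights. Since $K$ is unchanged when a $V_j$ is multiplied by a phase, only weights with $\sum_r\lambda_r=0$ occur. For such a weight, put $|\lambda|=\frac12\sum_r|\lambda_r|$. Its Casimir eigenvalue satisfies
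\[
C_\lambda\ge\frac12\sum_{r,r'}|\lambda_r-\lambda_{r'}|\ge\frac12\sum_r\Big|\sum_{r'}(\lambda_r-\lambda_{r'})\Big|=N|\lambda| .
\]
The expectation bounded in Step 1 equals
\[
2\sum_{\boldsymbol\lambda}\Big(1-\exp\Big(-\frac{s}{2N}\sum_jC_{\lambda^j}\Big)\Big)\E\|K_{\boldsymbol\lambda}\|_{\HS}^2 .
\]
Fix an integer $D\ge2/s$. Let $K^\flat$ be the sum of the components with $|\lambda^j|\le D$ for all $j$. Then
\begin{equation}\label{flat}
\E\|K-K^\flat\|_{\HS}^2\le\delta^3,\qquad\E\|K^\flat\|_{\HS}^2\le\E r_N .
\end{equation}

\smallskip{\it Step 3: the form of $K^\flat$.} The entries of $K^\flat$ are polynomials of degree at most $D$ in each $V_j$ and in each $\overline{V_j}$. The truncation commutes with left and right translations, so $K^\flat$ inherits two symmetries of $K$.

First, it is invariant under right multiplication of $V_j$ by unitaries commuting with the $\Pi_{j\alpha}$. Averaging over them and applying Section \ref{inv}, we see that $K^\flat$ is a polynomial of degree at most $\ell=dD$ in the entries of the $P_{j\alpha}$. Second, it is equivariant under simultaneous conjugation of the $P_{j\alpha}$. After averaging again, $\Tr(Z'K^\flat(Z))$ is an invariant polynomial in $(P,Z,Z')$, linear in $Z$ and in $Z'$.

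It is thus a combination of products of traces, in which $Z$ and $Z'$ occur either in the same trace or in different ones. Accordingly $K^\flat=K_1+K_2$. The operator $K_1$ is a linear combination of maps $Z\mapsto wZw'$ with $w,w'\in\mathcal S_{N,\ell}$, and the range of $K_2$ lies in $\mathcal S_{N,\ell}$. In particular $QK^\flat=QK_1$.

\smallskip{\it Step 4: $K_1$ is small in operator norm.} The coordinates of $\mathbf t_\infty$ are positive. So the limiting trace is faithful on the algebraic free product generated by the projections. Choose an orthonormal basis $w_1=1,w_2,\dots,w_n$ of its elements of length at most $\ell$.

Evaluated at the $P_{j\alpha}$, these elements span $\mathcal S_{N,\ell}$ and have bounded norms, and their Gram matrix tends to the identity. The Gram matrix of the maps $Z\mapsto N^{-1}w_kZw_l$, for the Hilbert--Schmidt inner product, then also tends to the identity. With probability tending to one, it follows that $\|K_1\|\le C_\ell N^{-1}\|K_1\|_{\HS}$. Since $1-Q$ has rank at most $n$,
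\[
\|K^\flat\|_{\HS}\ge\|QK_1\|_{\HS}\ge\|K_1\|_{\HS}-\sqrt n\,\|K_1\|\ge\tfrac12\|K_1\|_{\HS}
\]
for large $N$. By (\ref{flat}), $\|K_1\|\to0$ in probability.

Finally,
\[
\|QK\|_{\HS}^2=\Tr\big(KQ(K-K^\flat)\big)+\Tr(KQK_1)\le\|QK\|_{\HS}\|K-K^\flat\|_{\HS}+r_N\|K_1\| .
\]
Hence $\|QK\|_{\HS}\le\|K-K^\flat\|_{\HS}+(r_N\|K_1\|)^{1/2}$. The first term exceeds $\delta$ with probability at most $\delta$, and the second tends to zero.
\end{proof}

We can now finish the proof of Proposition \ref{count}. Fix a small $\delta>0$ and take $\ell$ from Lemma \ref{poly}. The numbers $\langle T_Nw_k,w_l\rangle$ and $\langle w_k,w_l\rangle$ converge to their free counterparts. By (\ref{hyp}), with probability tending to one,
\begin{equation}\label{form}
\langle T_NZ',Z'\rangle\ge3\|Z'\|_2^2\qquad\text{for all }Z'\in\mathcal S_{N,\ell}\text{ with }Z'\perp I .
\end{equation}
Suppose that (\ref{form}) holds, that $\|QK\|_{\HS}\le2\delta$, and that $T_N$ has two eigenvalues in $(-\infty,0]$. Their eigenvectors span a unit vector $Z\perp I$, and $KZ=Z$. The vector $Z'=(1-Q)Z$ lies in $\mathcal S_{N,\ell}$, is orthogonal to $I$, and satisfies $\|Z-Z'\|_2\le2\delta$. Thus
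\[
3(1-4\delta^2)\le\langle T_NZ',Z'\rangle\le4B\delta ,
\]
which is false for small $\delta$. The probability of having two such eigenvalues therefore has upper limit at most $\delta$, for every small $\delta$. \hfill$\Box$

\section{Technical results for the two examples}

\begin{proof}[Proof of Proposition \ref{kernels}]
Drop the index $i$. In the additive case, $F$ extends continuously to $\R$ and $\mu$ has the density $\varrho=\Im F/(\pi\sigma^2)$ \cite{Bi97}. The conditional expectation of $(z-b)^{-1}$ onto the algebra of $a$ is $(F(z)-a)^{-1}$ \cite{Bi98}.

For a continuous $f\ge0$, the measure $\int f(x)\pi(dx,\cdot)$ is dominated by a multiple of $\mu$. It is thus absolutely continuous and carried by $\{\varrho>0\}$. On that set, Stieltjes inversion gives its density as
\[
\varrho(y)\int\frac{\sigma^2f(x)}{|F(y)-x|^2}\,d\nu(x).
\]
This is the first formula.

In the multiplicative case, $\supp\mu\subset(0,\infty)$, the function $G$ extends continuously to $(0,\infty)$, and $\varrho=-\Im G/(\pi c)$ \cite{SC}. The conditional expectation of $(z-b)^{-1}$ is $z^{-1}(1-aG(z))^{-1}$ \cite{Bi98,C}. The same argument applies, since
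\[
-\frac1\pi\,\Im\frac1{y(1-xG(y))}=\frac{c\,x\,\varrho(y)}{y\,|1-xG(y)|^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{all}]
(i) Translate and rescale so that $\sigma=1$ and $\nu$ is centered. Then $\nu$ has variance $\theta/m$ and is supported in $[-t,t]$, with $t=O(m^{-1/2})$. Where $\varrho(y)>0$, we have $\int|F(y)-x|^{-2}d\nu(x)=1$, so $|F(y)|=1+O(t)$. By continuity this holds on $\supp\mu$. Hence $o$ is continuous and positive for large $m$.

The relation $y=F(y)+g_\nu(F(y))$ gives $2\Re F(y)=y+O(t)$. Expanding in $x$ and using $\int o\,d\nu=1$, we find $o(x,y)=1+xy+O(t^2)$ uniformly. Since $\int y^2d\mu\to1$, the three quantities
\[
\chi-1=\int(o-1)^2,\qquad\int\frac1o-1=\int\frac{(o-1)^2}{o},\qquad\int o^3-\chi^2=\int o\,(o-1)^2-(\chi-1)^2
\]
are all equivalent to $\theta/m$. The claim follows from Theorem \ref{threshold} and Proposition \ref{bounds}.

(ii) We use the second moment method, as is standard for spiked models \cite{PWBM}. Subtracting known scalars, we may assume that $\Tr A_i=0$. Let $\mathbb Q$ be the law of the data when the observed matrices are pure G.U.E. noise, independent of the $A_i$. Let $L_U$ be the likelihood ratio given $U$, and $L=\int L_U\,dU$. With $W=U^*U'$, Gaussian integration gives
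\[
\E_{\mathbb Q}[L_UL_{U'}]=\prod_i\E\exp\big(N\sigma^{-2}\Tr(A_iWA_iW^*)\big).
\]
The matrix $A_i$ is isotropic in the space of traceless Hermitian matrices. So the trace in the exponent has mean $\Tr(A_i^2)(|\Tr W|^2-1)/(N^2-1)$. As a function of the Haar unitary that diagonalizes $A_i$, it is Lipschitz with constant $4\|A_i\|^2\sqrt N$. Section \ref{conc} therefore gives
\[
\E_{\mathbb Q}[L_UL_{U'}]\le\exp\big(\theta|\Tr W|^2+CN^2/m+o(N^2)\big),
\]
where $C$ depends only on $\nu$.

Let $U'$ be a sample from the posterior law of $U$, conditionally independent of $U$ given the data. Let $\mathcal A=\{|\Tr W|^2\ge\delta N^2\}$. The event $\{L\le e^{-N}\}$ has probability at most $e^{-N}$ under the true law. Hence
\[
\Pp(\mathcal A)\le e^{-N}+e^{N}\iint_{\mathcal A}\E_{\mathbb Q}[L_UL_{U'}]\,dU\,dU' .
\]
Using (\ref{trace}) with $a=(1+\theta)/2$, the last term is at most
\[
\exp\Big(N^2\Big(\frac Cm-\frac{(1-\theta)\delta}2+o(1)\Big)\Big).
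\]
For $\delta=4C/(m(1-\theta))$ we get $\Pp(\mathcal A)\to0$.

Let $\Gamma$ be the posterior mean of the orthogonal projection of $M_N(\C)$ onto $\C U$. Then $\E\Tr\Gamma^2=\E|\langle U,U'\rangle|^2\le\delta+o(1)$. Consequently
\[
\E|\langle\widehat U,U\rangle|^2=\E\langle\Gamma\widehat U,\widehat U\rangle\le(\E\Tr\Gamma^2)^{1/2}\le\sqrt\delta+o(1).\qedhere
\]
\end{proof}

\section{Appendix}

\subsection{Weingarten formula}
Let $V$ be Haar distributed on $U(n)$, let $n\ge k$, and let $\Pi_1,\dots,\Pi_k$ be commuting matrices. Let $R_\sigma$ permute the factors of $(\C^n)^{\otimes k}$. By \cite{CS},
\begin{equation}\label{Wg}
\E\bigotimes_{r=1}^kV\Pi_rV^*=\sum_{\sigma,\rho\in S_k}\mathrm{Wg}(\sigma\rho^{-1},n)\prod_{C\text{ cycle of }\rho}\Tr\Big(\prod_{r\in C}\Pi_r\Big)R_\sigma .
\end{equation}
In terms of the irreducible characters $\mathrm{ch}_\lambda$ of $S_k$,
\[
\mathrm{Wg}(\sigma,n)=\frac1{k!}\sum_{\lambda\vdash k}\frac{\mathrm{ch}_\lambda(1)\,\mathrm{ch}_\lambda(\sigma)}{\prod_{(r,s)\in\lambda}(n+s-r)} .
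\]
Transposing $\lambda$ shows that $\mathrm{Wg}(\sigma,-n)=(-1)^k\operatorname{sgn}(\sigma)\mathrm{Wg}(\sigma,n)$.

\subsection{Markov's inequality}
A real polynomial $p$ of degree $q$ satisfies $\sup_{[0,a]}|p'|\le2q^2a^{-1}\sup_{[0,a]}|p|$. On a fixed compact convex set $\Delta$, a real polynomial of total degree $q$ is Lipschitz with constant at most $C_\Delta q^2\sup_\Delta|p|$ \cite{W}.

\subsection{Unitary Brownian motion}\label{BM}
Let $W$ be the Brownian motion on $U(N)$ at time $s$, normalized by $\E W=e^{-s/2}I$. Its mean in the representation of highest weight $\lambda$ is the scalar $e^{-sC_\lambda/2N}$, where
\[
C_\lambda=\sum_r\lambda_r^2+\sum_{r<r'}(\lambda_r-\lambda_{r'}).
\]
By \cite{CDK}, $\|W-I\|$ converges as $N\to\infty$ to the corresponding norm for the free unitary Brownian motion. That norm tends to $0$ with $s$.

\subsection{Invariant theory}\label{inv}
We use two forms of the first fundamental theorem, see \cite{Pr}. A polynomial in vectors of $\C^n$ and their conjugates that is invariant under $U(n)$ is a polynomial in their inner products. In Lemma \ref{poly}, this is applied to the rows of each block $V_j\Pi_{j\alpha}$. A polynomial in the entries of several matrices that is invariant under simultaneous unitary conjugation is a linear combination of products of traces of monomials. Both statements respect degrees.

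\subsection{Concentration and moments for the Haar measure}\label{conc}
Let $f:U(N)\to\R$ be Lipschitz with constant $L$ for $\|\cdot\|_{\HS}$. The logarithmic Sobolev inequality of \cite{MM} gives $\E e^{f-\E f}\le e^{CL^2/N}$, with $C$ universal. For a Haar unitary $W$, Schur--Weyl duality gives $\E|\Tr W|^{2k}\le k!$. Hence
\begin{equation}\label{trace}
\E\exp(a|\Tr W|^2)\le(1-a)^{-1},\qquad0\le a<1 .
\end{equation}

\end{document}
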